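# A direct proof of the Darondeau–Pragacz formulas in complex cobordism

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nakagawa and Naruse computed the Gysin maps of all partial flag bundles of types A, B, C and D in complex cobordism. We prove their formulas by one short argument that covers all types and all partial flags at once. It combines partial fractions with the fact that pairwise orthogonal lines are linearly independent. It uses no tower of flag bundles, no localization theorem and no previously known push-forward formula. Quillen's residue formula and the type A Bressler–Evens formula, on which the original proof rests, come out as corollaries.

## 1. The theorem

As in [NN, §2.1], we work over a smooth manifold $X$ and use Quillen's Gysin maps. Put $R=MU^*(X)$. Let $F$ be the formal group law of $MU$, with sum $+_F$ and difference $-_F$, and put
$$P(a)=\frac{\partial F}{\partial b}(a,0).$$

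**Flags.** Let $E\to X$ be a complex vector bundle of rank $N$. In type A it has no further structure. In the other types it carries a nondegenerate bilinear form $\langle\ ,\ \rangle$ with values in a line bundle $L$, and we put $z=c_1(L)$. The form is alternating in type C and symmetric in types B and D.

Fix $0=q_0<q_1<\dots<q_m=q$, with $q\le N$ in type A and $2q\le N$ otherwise. Let
$$\pi:Y\to X$$
be the bundle of flags $U_{q_1}\subset\dots\subset U_{q_m}\subset E$ with $\operatorname{rank}U_{q_k}=q_k$. In types B, C and D the flags are isotropic. In type D with $2q=N$, both families of maximal isotropic subspaces are included, as in [DP, NN].

Call the intervals $\{q_{k-1}+1,\dots,q_k\}$ *blocks*, and let $W\subset S_q$ be the subgroup preserving each block. Let $d(i)$ be the largest element of the block containing $i$, and put $\rho_i=d(i)-i$.

A $W$-invariant series $f(y_1,\dots,y_q)$ over $R$ defines a class $f(U)\in MU^*(Y)$: for the variables in the $k$-th block, substitute the Chern roots of $(U_{q_k}/U_{q_{k-1}})^\vee$.

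**Series.** Write $t=(t_1,\dots,t_q)$, and define a set of pairs of indices by
$$J=\emptyset\ \ (\text{type A}),\qquad J=\{(i,j):i<j\}\ \ (\text{type C}),\qquad J=\{(i,j):i\le j\}\ \ (\text{types B, D}).$$
Put
$$\Delta(t)=\prod_{i<j}(t_j-_Ft_i),\qquad \Theta(t)=\prod_{(i,j)\in J}(t_i+_Ft_j+_Fz).$$
For $g\in R[[t]]$ put
$$(\partial g)(y)=\sum_{w\in W}w\left[\frac{g(y)}{\prod_{i<j\le d(i)}(y_i-_Fy_j)}\right],\qquad s=\partial(t^\rho).$$
By definition, $s$ is the product over the blocks of the universal Schur functions $s^{\mathbb L}_\emptyset$ of [NN]. We show in §4 that $\partial g$ is a power series and that $s$ is a unit.

For a vector bundle $V$ whose dual has Chern roots $x_1,\dots,x_r$, put
$$e_V(a)=\prod_{j=1}^r(a-_Fx_j).$$
The Segre series of [NN, (3.1)] is
$$\mathscr S(E^\vee;1/a)=\frac{a^N}{P(a)\,e_E(a)}.\tag{1}$$
We take (1) as the definition and recover the geometric definition in §5.

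For a ring $A$, write $A((t))=A[[t]][(t_1\cdots t_q)^{-1}]$, and let $\operatorname{Res}$ denote the coefficient of $(t_1\cdots t_q)^{-1}$. Chern classes are nilpotent (§3), so $e_V(t_i)$ is $t_i^r$ plus a nilpotent series. It is therefore invertible as a Laurent series. Its inverse is the expansion prescribed in [NN, §3.1.2].

**Theorem** (Nakagawa–Naruse [NN, Theorems 3.3, 3.6 and 3.8]). *In each of the types A, B, C and D, and for every $W$-invariant $f\in R[[t]]$,*
$$\pi_*f(U)=\Big[\prod_{i=1}^q t_i^{\,N-1-\rho_i}\Big]\Big(f(t)\,s(t)^{-1}\,\Delta(t)\,\Theta(t)\prod_{i=1}^q\mathscr S(E^\vee;1/t_i)\Big),\tag{2}$$
*where the square brackets denote extraction of a coefficient.*

The statement in [NN] is for polynomials $f$. Allowing power series requires no extra work.

## 2. Earlier proofs, and what is new

Darondeau and Pragacz [DP] proved (2) for Chow groups and ordinary cohomology, where $s=1$. They iterate the push-forward formula for a projective bundle along a tower, and pass from full to partial flags by a method of Damon [Da].

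The only proof I know in the literature of the full cobordism theorem is that of [NN]. It follows the same plan and has four ingredients:

1. Quillen's residue formula for a projective bundle, stated without proof in [Q1]. See [V] for a proof in the algebraic setting.
2. An induction along a tower of projective or quadric bundles, carried out for type A, for type C, and for types B and D.
3. The formula $\varpi_*(y^\rho)=s^{\mathbb L}_\emptyset$ for complete flag bundles [NN2], an instance of the symmetrization formula of Bressler and Evens [BE].
4. Damon's reduction.

Naruse [Na] showed by elementary algebra that ingredient 1 follows from the Bressler–Evens formula. That route still assumes a general theorem computing Gysin maps.

**What is new here is the proof, which needs none of the four ingredients.** We write $f(U)$ as a residue *before* pushing it forward (Lemma 1). It then suffices to push forward a single Euler class, independent of $f$. That push-forward is needed only after multiplication by $\Delta$, and $\Delta$ annihilates every class that vanishes on the locus of linearly independent lines. On that locus the answer can be read off directly (Lemma 2).

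Several ideas have antecedents.

- Lemma 1 is Lagrange interpolation. Its one-variable form for formal group laws is in [Na, Lemmas 1 and 4].
- Comparing a Grassmannian with a product of projective spaces through the locus of orthogonal lines is an idea from abelianization [M].
- The equations $\langle v_i,v_j\rangle=0$ are used to treat isotropic Grassmannians in K-theory in [WZ].
- For $q=1$ in type A, our argument is a form of the principle that the class of the diagonal determines the Gysin map. See, for example, [De].

No result of these papers is assumed.

## 3. Standard facts

Besides the usual formalism of Chern classes, and the fact that $MU^*(\mathrm{pt})$ is $\mathbb Z$ in degree $0$ and vanishes in positive degrees, we use only the following foundations [CF; Q2, §§1–2].

**(F1)** Gysin maps of proper complex-oriented maps are functorial, satisfy the projection formula, and commute with transverse base change.

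**(F2)** The zero locus of a transverse section of a complex vector bundle represents its Euler class, that is, its top Chern class. In particular, a bundle with a nowhere vanishing section has Euler class $0$. For a line bundle $\ell$, the Euler class of $\operatorname{Hom}(\ell,V)$ is $e_V(c_1(\ell^\vee))$.

**(F3)** The bundle $\mathbb P(E)$ of lines in $E$ has $MU^*(\mathbb P(E))=R[a]/(\chi(a))$. Here $a$ is the first Chern class of the dual tautological line bundle, and $\chi(a)=\prod_j(a-x_j)$, where the $x_j$ are the Chern roots of $E^\vee$.

**(F4)** If a manifold $M$ is the union of open sets $O_1$ and $O_2$, and $\alpha_k\in MU^*(M)$ vanishes on $O_k$ for $k=1,2$, then $\alpha_1\alpha_2=0$. Indeed, the product lifts to $MU^*(M,O_1\cup O_2)=0$.

A vector bundle on a manifold has a finite trivializing open cover, so (F4) shows that its Chern classes $c_i$, $i>0$, are nilpotent.

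All spaces below fibre over $X$ with complex manifolds as fibres. All maps between them are holomorphic on fibres and carry the resulting complex orientations. All classes other than the coefficients of $f$ and $g$ have even degree, so no signs arise.

Finally, write $F(b,c)=b+c\,G(b,c)$, so that $G(b,0)=P(b)$. Substituting $c=a-_Fb$ gives
$$a-b=(a-_Fb)\,u(a,b),\qquad\text{where $u$ is a unit and } u(b,b)=P(b).\tag{3}$$

## 4. The proof

### A Cauchy formula

Let $y_1,\dots,y_q$ be indeterminates. In $R((t))[[y]]$ the element $t_i-_Fy_j$ is invertible, because its constant term in $y$ is $t_i$. Applied coefficientwise, $\operatorname{Res}$ is an $R[[y]]$-linear map from $R((t))[[y]]$ to $R[[y]]$.

**Lemma 1.** *For every $g\in R[[t]]$,*
$$(\partial g)(y)=\operatorname{Res}\ \frac{g(t)\,\Delta(t)}{\prod_{i}\Big(P(t_i)\prod_{j\le d(i)}(t_i-_Fy_j)\Big)}.\tag{4}$$
*In particular, $\partial g$ is a $W$-invariant power series.*

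*Proof.* The elements $y_j-y_k$ with $j\ne k$ are not zero divisors, so we may invert them. By (3) and partial fractions,
$$\frac1{\prod_{j\le d(i)}(t_i-_Fy_j)}=\Big(\prod_{j\le d(i)}u(t_i,y_j)\Big)\sum_{k\le d(i)}\frac1{t_i-y_k}\prod_{j\le d(i),\ j\ne k}\frac1{y_k-y_j}.$$
Since $(t_i-y_k)^{-1}=\sum_{n\ge0}y_k^n\,t_i^{-n-1}$, dividing a power series by $t_i-y_k$ and taking the coefficient of $t_i^{-1}$ amounts to setting $t_i=y_k$. The resulting factor $u(y_k,y_k)$ cancels $P(y_k)$. Using (3) again, we find that the right side of (4) equals
$$\sum_w\frac{(g\Delta)(y_{w(1)},\dots,y_{w(q)})}{\prod_i\ \prod_{j\le d(i),\ j\ne w(i)}(y_{w(i)}-_Fy_j)},$$
where $w$ runs over all maps from $\{1,\dots,q\}$ to itself with $w(i)\le d(i)$ for all $i$.

The factor $\Delta$ kills the terms with $w$ not injective. An injective $w$ preserves every set $\{1,\dots,q_k\}$, so the surviving maps are exactly the elements of $W$. The term of $w\in W$ is $w$ applied to the term of the identity. In the term of the identity, the denominator factors with $j<i$ cancel $\Delta(y)$. This leaves the definition of $\partial g$. ∎

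Taking $X$ to be a point, we see that $s$ is a power series over $MU^*(\mathrm{pt})$. It is homogeneous of degree $0$ when the variables have degree $2$. Its constant term is therefore an integer, and is unchanged if we set all coefficients of negative degree to zero. Doing so makes $F$ additive, and then $s=1$ by the Vandermonde determinant. Thus $s$ has constant term $1$ and is a unit.

### One push-forward

Let $\pi_*$ act on series coefficientwise, and put
$$K(t)=\pi_*\prod_{i=1}^q e_{E/U_{d(i)}}(t_i)\ \in R[[t]].$$

**Lemma 2.** *In $R[[t]]$ we have $\Delta K\equiv\Delta\Theta$ modulo the ideal $\big(e_E(t_1),\dots,e_E(t_q)\big)$.*

*Proof.* Let $Z=\mathbb P(E)\times_X\dots\times_X\mathbb P(E)$, with $q$ factors and tautological lines $\ell_1,\dots,\ell_q$. Put $\xi_i=c_1(\ell_i^\vee)$. By (F3) and the nilpotence of the $\xi_i$, the substitution $t_i\mapsto\xi_i$ identifies $MU^*(Z)$ with $R[[t]]/(\chi(t_1),\dots,\chi(t_q))$. By (3), $\chi$ and $e_E$ differ by a unit factor. So we must show that
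$$\Delta(\xi)\cdot\big(K(\xi)-\Theta(\xi)\big)=0\quad\text{in }MU^*(Z).$$

Choose a Hermitian metric on $E$. Let $Z'\subset Z$ be the open set where the lines are *not* pairwise orthogonal for this metric. Let $Z''\subset Z$ be the open set where they are linearly independent. Pairwise orthogonal lines are independent, so
$$Z=Z'\cup Z''.$$
By (F4), it suffices to prove the following two statements.

*(a) $\Delta(\xi)=0$ on $Z'$.* The class $\Delta(\xi)$ is the Euler class of $\bigoplus_{i<j}\operatorname{Hom}(\ell_j,\ell_i)$. The orthogonal projections $\ell_j\to\ell_i$ form a section of this bundle with no zero on $Z'$.

*(b) $K(\xi)=\Theta(\xi)$ on $Z''$.* Let $C\subset Z''$ be the locus where $\ell_1\oplus\dots\oplus\ell_q$ is isotropic. In type A, let $C=Z''$. We show that $C$ represents both classes.

For $\Theta(\xi)$ there is nothing to prove in type A. In the other types, $\Theta(\xi)$ is the Euler class of $\bigoplus_{(i,j)\in J}\operatorname{Hom}(\ell_i\otimes\ell_j,L)$. The bilinear form gives a section of this bundle whose zero locus in $Z''$ is $C$. To check transversality, choose vectors $v_i$ spanning the $\ell_i$. The derivative of $\langle v_i,v_j\rangle$ in a direction $(\dot v_1,\dots,\dot v_q)$ is
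$$\langle v_i,\dot v_j\rangle\pm\langle v_j,\dot v_i\rangle,$$
with the plus sign in types B and D. The $v_i$ are independent and the form is nondegenerate, so the $q^2$ values $\langle v_i,\dot v_j\rangle$ can be prescribed arbitrarily. Hence so can the derivatives for $(i,j)\in J$. By (F2), $C$ represents $\Theta(\xi)$ on $Z''$.

By (F1) and (F2), $K(\xi)$ is the push-forward along $Y\times_XZ\to Z$ of the Euler class of $\bigoplus_i\operatorname{Hom}(\ell_i,E/U_{d(i)})$. The tautological section of this bundle has zero locus
$$B=\{(U_\bullet,\ell_1,\dots,\ell_q):\ \ell_i\subset U_{d(i)}\text{ for all }i\}.$$
It is transverse, because over each point of $Y$ it consists of independent linear equations for the subspaces $\mathbb P(U_{d(i)})\subset\mathbb P(E)$. Thus $B\to Z$ represents $K(\xi)$. Over $Z''$, the conditions defining $B$ force $U_{q_k}=\ell_1\oplus\dots\oplus\ell_{q_k}$ for every $k$. Conversely, on $C$ this formula defines a flag in $Y$. So over $Z''$ the map $B\to Z$ is an isomorphism onto $C$, holomorphic on fibres. This proves (b). ∎

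### Proof of the theorem

The numerator and each factor of the product over $i$ in (4) are $W$-invariant in $y$. They are therefore power series in the elementary symmetric functions of the blocks. Substitute for these functions the Chern classes of the bundles $(U_{q_k}/U_{q_{k-1}})^\vee$. By nilpotence, this is a ring homomorphism
$$R((t))[[y]]^W\to MU^*(Y)((t))$$
that commutes with $\operatorname{Res}$. It sends $\prod_{j\le d(i)}(t_i-_Fy_j)$ to $e_{U_{d(i)}}(t_i)=e_E(t_i)/e_{E/U_{d(i)}}(t_i)$.

Now apply $\pi_*$, which is $R((t))$-linear and also commutes with $\operatorname{Res}$. For every $g\in R[[t]]$ we obtain
$$\pi_*\big((\partial g)(U)\big)=\operatorname{Res}\frac{g\,\Delta\,K}{\prod_iP(t_i)\,e_E(t_i)}=\operatorname{Res}\frac{g\,\Delta\,\Theta}{\prod_iP(t_i)\,e_E(t_i)}.\tag{5}$$
The second equality follows from Lemma 2. Indeed, a numerator divisible by $e_E(t_i)$ gives a series with no negative powers of $t_i$, whose residue is zero.

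Finally take $g=f\,s^{-1}t^\rho$. Since $f$ and $s$ are $W$-invariant,
$$\partial g=f\,s^{-1}\,\partial(t^\rho)=f.$$
By (1), the right side of (5) is then the right side of (2). ∎

## 5. Consequences

The push-forward results quoted in [NN] as inputs to the proof are special cases of (5).

**Quillen's formula.** Take type A and $q=1$. With $\xi$ the hyperplane class of $\mathbb P(E)$, formula (5) reads
$$\pi_*g(\xi)=\operatorname{Res}\frac{g(t)}{P(t)\,e_E(t)}.$$

**Segre classes.** Apply this to $E\oplus\mathbb C^r$, for which $e_{E\oplus\mathbb C^r}(t)=t^re_E(t)$. For $k\in\mathbb Z$ and $r\ge0$ with $k+N+r-1\ge0$, we get
$$\pi_*\big(\xi^{\,k+N+r-1}\big)=[t^{-k}]\ \frac{t^N}{P(t)\,e_E(t)}.$$
The left side is the Segre class $\mathscr S_k(E^\vee)$ as defined geometrically by Hudson and Matsumura [HM]. So the theorem is proved for either definition of the Segre series.

**The Bressler–Evens formula in type A.** The right side of (5) depends on $(q_1,\dots,q_m)$ only through $q$. Compare the sequence $(1,2,\dots,N)$, for which $\partial g=g$, with the one-term sequence $(N)$, for which $Y=X$. For the complete flag bundle $\varpi$ of $E$, with $y_i=c_1((U_i/U_{i-1})^\vee)$, this gives
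$$\varpi_*\,g(y_1,\dots,y_N)=\sum_{w\in S_N}w\left[\frac{g(x)}{\prod_{i<j}(x_i-_Fx_j)}\right],$$
where the symmetric series on the right is evaluated at the Chern roots of $E^\vee$.

**Other bases.** Both sides of (2) are natural in $X$. A finite CW complex is homotopy equivalent to a manifold, so (2) holds over it. Over an arbitrary CW complex, (2) then holds with the infinite sums read in the inverse limit over finite subcomplexes.
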